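\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ex}[teo]{Example}
\theoremstyle{remark}
\newtheorem{obs}{Remark}
\newtheorem{case}{Case}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\Qh}{\widehat{Q}}
\newcommand{\Sh}{\widehat{S}}
\newcommand{\premu}{\widetilde{\mu}}
\newcommand{\ar}[1]{\xrightarrow{\,#1\,}}

\begin{document}

\title{A short proof that flips are mutations of quivers with potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Labardini-Fragoso attached a quiver with potential to every ideal triangulation of a marked surface, and showed by a long analysis of cases that flips correspond to Derksen--Weyman--Zelevinsky mutations. We prove this theorem in its full generality with two short computations, one in a quadrilateral and one in a once-punctured digon. The method is to write the potential as a sum of traces of matrices of arrows. It also gives a short proof of rigidity when the surface has non-empty boundary.
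\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the link between two operations. One is the flip of an arc in a triangulated surface, which Fomin, Shapiro and Thurston \cite{FST} placed in the theory of cluster algebras. The other is the mutation of quivers with potentials (QPs), due to Derksen, Weyman and Zelevinsky \cite{DWZ}. Labardini-Fragoso defined a QP $(Q(\tau),S(\tau))$ for each ideal triangulation $\tau$ and proved that flipping an arc mutates this QP \cite[Theorem 30]{LF1}. He deduced that the QP is rigid if the surface has non-empty boundary \cite[Theorem 31]{LF1}.

The proof of the first theorem in \cite{LF1} reduces to closed surfaces by means of a restriction theorem for QPs, cuts the triangulation into puzzle pieces, and works through twelve cases. Further cases, such as those in which some vertices of the pieces coincide, are left to the reader. The cases multiply because the potential near the flipped arc depends on which neighboring arcs are boundary segments, which enclose self-folded triangles, which meet at punctures of valence two, and how the pieces are identified.

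We arrange the calculation so that none of this has to be known. Each angle of a triangle gives a matrix of arrows of size at most $2\times2$. The potential is a sum of traces of products of these matrices, and a boundary segment or a neighboring self-folded triangle only affects their sizes. Everything outside the polygon in which the flip happens is collected in one expression $F$, which is never expanded. Finally, we cancel only the $2$-cycles lying in that polygon, by a lemma that is valid for every $F$. Two computations remain, according to whether or not the flip changes the set of self-folded triangles.

The note is organized as follows. Section \ref{sec:background} fixes the terminology, states the general results of \cite{FST} and \cite{DWZ} that we use, and proves the cancellation lemma. Section \ref{sec:flip} puts the QP of a triangulation in matrix form and proves the flip theorem (Theorem \ref{thm:flip}), for all the surfaces, ideal triangulations, ground fields and scalars allowed in \cite{LF1}. Section \ref{sec:rigid} proves rigidity and finite-dimensionality in the presence of boundary (Theorem \ref{thm:rigid}). We take the definition of the QP from \cite{LF1}, but none of the results.

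Several ingredients have earlier sources. The survey \cite{LF2} explains the case analysis, and \cite{LF4} builds on the flip theorem to treat tagged triangulations, which we do not consider. Case 1 below is a matrix version of the first case in \cite{LF1}. Geuenich, Labardini-Fragoso and Miranda-Olvera \cite[Section 3]{GLM} make a computation of this kind for once-punctured closed surfaces, where there are no self-folded triangles. The two arcs of a self-folded triangle are already treated as duplicates in the definition of $Q(\tau)$ in \cite{FST}, and again in \cite{ACCERV}. Qiu \cite[Appendix B]{Q} calls them twins, sums the $3$-cycles of a triangle over all choices of twins, and treats flips in that language. Demonet \cite{D} obtains them by splitting an idempotent. Our cancellation lemma is an explicit instance of the Splitting Theorem of \cite{DWZ}, known in physics as integrating out massive fields (see \cite{X}). The triangulation used in Section \ref{sec:rigid} is the skewed-gentle one of Geiss, Labardini-Fragoso and Schr\"oer \cite{GLS}, also used by Qiu and Zhou \cite{QZ}. What we add is the combination of the trace formula with the unexpanded term $F$, which handles every configuration at once.

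\section{Background on flips and QP-mutations}\label{sec:background}

\subsection{Ideal triangulations and flips}

Let $\Sigma$ be a compact connected oriented surface, and let $M\subset\Sigma$ be a finite non-empty set of marked points that meets every boundary component. The marked points in the interior are the \emph{punctures}. As in \cite{LF1}, we exclude spheres with fewer than five punctures, the unpunctured monogon, digon and triangle, and the once-punctured monogon. Arcs and ideal triangulations are those of \cite[Section 2]{FST}.

An ideal triangulation $\tau$ cuts $\Sigma$ into triangles whose sides are arcs or boundary segments. We call a triangle \emph{regular} if its three sides are different. Any other triangle is \emph{self-folded}. It consists of an \emph{enclosing loop} $s$ and a \emph{folded side} $s^\circ$, which joins the base point of $s$ to an \emph{enclosed puncture}. An enclosing loop is always an arc, and the triangle on its outer side is regular. Otherwise the surface would be a once-punctured monogon or a sphere with three punctures.

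An arc $i\in\tau$ that is not a folded side is a diagonal of the quadrilateral formed by its two triangles. The \emph{flip} $\sigma=f_i(\tau)$ replaces $i$ by the other diagonal $i'$, and then $\tau=f_{i'}(\sigma)$. As vertices of quivers, $i$ and $i'$ are identified. Any two ideal triangulations are connected by flips \cite[Proposition 3.8]{FST}; we need this only in Section \ref{sec:rigid}.

\subsection{QPs and their mutations}

Fix a field $K$. Quivers are finite and have no loops, and paths are composed from right to left. A \emph{potential} on a quiver $Q$ is a possibly infinite linear combination of cycles of positive length. We always take potentials up to cyclic equivalence, that is, up to rotation of the cycles. A \emph{right-equivalence} $(Q,S)\cong(Q',S')$ is an isomorphism of complete path algebras that fixes the vertices and takes $S$ to $S'$. A QP is \emph{reduced} if its potential contains no $2$-cycles. It is \emph{trivial} if, up to right-equivalence, its arrows are partitioned into $2$-cycles and its potential is their sum. The direct sum of two QPs on the same vertices is formed by taking the disjoint union of the arrows and adding the potentials.

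Suppose that no $2$-cycle of $Q$ passes through the vertex $i$. The \emph{premutation} $\premu_i(Q,S)$ has a new arrow $[cb]$ parallel to each path $cb$ of length two with middle vertex $i$, and each arrow $a$ at $i$ is replaced by an opposite arrow $a^*$. Its potential is
\[
[S]+\sum_{cb}\,[cb]\,b^*c^*,
\]
where $[S]$ is obtained from $S$ by replacing every passage $cb$ through $i$ by $[cb]$. The \emph{mutation} $\mu_i(Q,S)$ is the reduced part of $\premu_i(Q,S)$, in the sense of Theorem \ref{thm:DWZ}(a).

The \emph{Jacobian ideal} $J(S)$ is the closed ideal generated by the cyclic derivatives of $S$, and the quotient by it is the \emph{Jacobian algebra}. The QP is \emph{rigid} if every cycle is cyclically equivalent to an element of $J(S)$. It is \emph{non-degenerate} if neither it nor any of its iterated mutations has a $2$-cycle in its quiver.

\begin{teo}[Derksen--Weyman--Zelevinsky \cite{DWZ}]\label{thm:DWZ}
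In {\rm(b)--(d)}, assume that no $2$-cycle passes through $i$.
\begin{itemize}
\item[(a)] {\rm(Theorem 4.6.)} Every QP $(Q,S)$ is right-equivalent to the direct sum of a trivial QP and a reduced QP $(Q,S)_{\red}$. Both are unique up to right-equivalence. The arrow span of the trivial one is spanned by the cyclic derivatives of the quadratic part of $S$.
\item[(b)] {\rm(Theorem 5.2.)} Right-equivalent QPs have right-equivalent premutations at $i$.
\item[(c)] {\rm(Theorem 5.7.)} If $(Q,S)$ is reduced, then $\mu_i\mu_i(Q,S)\cong(Q,S)$.
\item[(d)] {\rm(Corollaries 6.6, 6.11 and 8.2.)} For reduced QPs, $\mu_i$ preserves rigidity and finite-dimensionality of the Jacobian algebra. Rigid reduced QPs are non-degenerate.
\end{itemize}
\end{teo}

Write $(Q,S)\approx(Q',S')$ if the reduced parts are right-equivalent. Premutation may be performed before reduction:
\begin{equation}\label{eq:unreduced}
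\mu_i\big((Q,S)_{\red}\big)\approx\premu_i(Q,S)\qquad\text{if no $2$-cycle of $Q$ passes through $i$.}
\end{equation}
Indeed, every arrow of the trivial summand of $(Q,S)$ lies on a $2$-cycle, so it is not incident to $i$. Premutation therefore leaves that summand unchanged, and \eqref{eq:unreduced} follows from (a) and (b).

\begin{lema}\label{lem:cancel}
Let $a_1,y_1,\dots,a_n,y_n$ be $2n$ different arrows of $Q$ such that each $a_ry_r$ is a $2$-cycle, and let $Q'$ be the quiver obtained by deleting them. Suppose that
\[
S=\sum_{r=1}^n\lambda_r(a_r-w_r)\,y_r+H,
\]
where $\lambda_r\in K^\times$, $w_r$ is a linear combination of paths in $Q'$ parallel to $a_r$, and $H$ is a potential in which no $y_r$ occurs. Then $(Q,S)\approx(Q',H|_{a=w})$, where $H|_{a=w}$ is the result of substituting $w_r$ for $a_r$ for all $r$.
\end{lema}

\begin{proof}
Apply the automorphism $a_r\mapsto a_r+w_r$. In the image of $H$, the terms that contain no $a_r$ add up to $H|_{a=w}$. Each of the other terms can be rotated so that its leftmost arrow is some $a_r$. Thus $S$ becomes
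\[
\sum_r\lambda_ra_r(y_r+h_r)+H|_{a=w},
\]
where $h_r$ is a linear combination of paths parallel to $y_r$ that contain none of $y_1,\dots,y_n$. These paths have positive length because $Q$ has no loops. So $y_r\mapsto y_r-h_r$ is an automorphism, with inverse $y_r\mapsto y_r+h_r$. It produces $\sum_r\lambda_ra_ry_r+H|_{a=w}$, which is the direct sum of a trivial QP and $(Q',H|_{a=w})$.
\end{proof}

Note that the arrows $a_r$ may occur any number of times in a term of $H$.

\section{The QP of a triangulation in matrix form}\label{sec:flip}

Fix a scalar $x_p\in K^\times$ for each puncture $p$, and let $\tau$ be an ideal triangulation. For a side $s$ of a regular triangle, put
\[
V(s)=\begin{cases}
\varnothing&\text{if $s$ is a boundary segment,}\\
\{s,s^\circ\}&\text{if $s$ is an enclosing loop,}\\
\{s\}&\text{otherwise.}
\end{cases}
\]
Different sides give disjoint subsets of $\tau$. A \emph{corner} $c\colon s\to t$ is the angle of a regular triangle between a side $s$ and the side $t$ that follows it clockwise. The quiver $\Qh(\tau)$ has vertex set $\tau$, and it has one arrow $c_{vu}\colon u\to v$ for each corner $c\colon s\to t$ and each $u\in V(s)$, $v\in V(t)$. We identify the corner $c$ with the $V(t)\times V(s)$ matrix $(c_{vu})$. Empty matrices are allowed, and empty sums are zero. The trace of a product of corners that starts and ends at the same side is a potential, and it is unchanged when the factors are rotated.

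Going counterclockwise around a marked point, one meets a sequence of corners, each starting at the side where the preceding one ends. If that side is an enclosing loop, one passes through the self-folded triangle between the two corners and comes back across the same loop. For a puncture $p$ that is not enclosed, this gives a cyclic sequence $c^p_1,\dots,c^p_d$, where $d$ depends on $p$.

If $s$ is the loop enclosing a puncture $p$, order $V(s)$ as $(s,s^\circ)$ and put
\[
D_s=\diag(1,-x_p^{-1}),\qquad E_s=\diag(0,1),\qquad G_s=D_s^{-1}E_s=\diag(0,-x_p).
\]
For any other side $s$, all three are the identity matrix indexed by $V(s)$. We omit the subscript $s$ inside a product of corners, where it is determined by the position.

\begin{defi}[{\cite[Definition 23]{LF1}}]\label{def:QP}
The QP $(Q(\tau),S(\tau))$ is the reduced part of $(\Qh(\tau),\Sh(\tau))$, where
\begin{equation}\label{eq:Shat}
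\Sh(\tau)=\sum_{\triangle}\tr\big(c^\triangle_3D\,c^\triangle_2D\,c^\triangle_1D\big)+\sum_px_p\tr\big(c^p_dE\cdots c^p_1E\big).
\end{equation}
Here $\triangle$ runs over the regular triangles, $c^\triangle_1,c^\triangle_2,c^\triangle_3$ are the corners of $\triangle$ in clockwise order, and $p$ runs over the punctures that are not enclosed.
\end{defi}

Expanding the traces recovers the form in which \cite{LF1} gives this definition. A triangle with a boundary side contributes zero. Any other regular triangle contributes one $3$-cycle for each way of replacing some of its enclosing loops by their folded sides, with a factor $-x_p^{-1}$ for each replacement. The terms with zero, one and two replacements are those called $\Sh^\triangle$, $\Sh^p$ (for enclosed $p$) and $\widehat T^\triangle$ in \cite{LF1}. Three replacements could occur only on the sphere with four punctures. In the second sum, $E$ selects the folded side in place of each enclosing loop, so the term of $p$ is the single term called $\Sh^p$ in \cite{LF1}.

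The substitution $c\mapsto cD_s^{-1}$, made for all corners $c\colon s\to t$, just rescales arrows. It is a right-equivalence from $\Sh(\tau)$ to the potential that we shall use:
\begin{equation}\label{eq:W}
W(\tau)=\sum_{\triangle}\tr\big(c^\triangle_3c^\triangle_2c^\triangle_1\big)+\sum_px_p\tr\big(c^p_dG\cdots c^p_1G\big).
\end{equation}

\begin{obs}\label{rem:quiver}
The quivers are also those of \cite{LF1}. A $2$-cycle of $\Qh(\tau)$ comes from corners $c\colon s\to t$ and $c'\colon t\to s$, which must lie in different regular triangles. Hence neither $s$ nor $t$ is an enclosing loop, and $c,c'$ are the only arrows between $s$ and $t$. Crossing $t$ leads from $c$ to $c'$, and crossing $s$ leads back, so these corners surround a puncture $p$ of valence two. Conversely, each puncture of valence two gives such a $2$-cycle. The quadratic part of $W(\tau)$ is thus the sum of the terms $x_pc'c$, one for each $2$-cycle, and these have no arrows in common. By Theorem \ref{thm:DWZ}(a), $Q(\tau)$ is obtained from $\Qh(\tau)$ by deleting all $2$-cycles. So $Q(\tau)$ is the signed adjacency quiver of \cite{FST}, and $\Qh(\tau)$ is the unreduced quiver of \cite[Definition 8]{LF1}. In particular, $(Q(\tau),S(\tau))$ can be mutated at every vertex.
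\end{obs}

Now let $\sigma=f_i(\tau)$, with new arc $i'$. After exchanging $\tau$ and $\sigma$ if necessary, we are in one of two situations. In each we define a polygon $\Omega$.
\begin{itemize}
\item[(I)] \emph{Neither $i$ nor $i'$ is an enclosing loop.} Since they are not folded sides either, the two triangles of $\tau$ at $i$ and the two triangles of $\sigma$ at $i'$ are regular. Let $\Omega$ be the quadrilateral with diagonals $i$ and $i'$.
\item[(II)] \emph{The arc $i'$ is an enclosing loop of $\sigma$}, with folded side $h$ and enclosed puncture $p$. Let $\Omega$ be the once-punctured digon formed by this self-folded triangle and the regular triangle on the other side of $i'$. In $\tau$, the arcs $i$ and $h$ join $p$ to the two vertices of $\Omega$ and cut it into two regular triangles.
\end{itemize}
Let $s_1,\dots,s_n$ be the sides of $\Omega$ in clockwise order, with $n=4$ or $n=2$ and indices modulo $n$. Let $m_k$ be the vertex where $s_k$ is followed by $s_{k+1}$. In both situations $s_k$ and $s_{k+1}$ are two sides of a regular triangle of $\tau$ or $\sigma$, so
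\begin{equation}\label{eq:distinct}
s_k\neq s_{k+1}\quad\text{for all }k.
\end{equation}
We assume nothing else. Vertices of $\Omega$ may coincide in $\Sigma$, opposite sides of the quadrilateral may be the same arc, and any side may be a boundary segment or an enclosing loop.

For $\rho\in\{\tau,\sigma\}$, let $z_k(\rho)$ be the product of the corners of $\rho$ that lie in $\Omega$ at the vertex $m_k$, leading from $s_k$ to $s_{k+1}$, with $G$ inserted between consecutive corners. Let $W_\Omega(\rho)$ be the sum of the terms of \eqref{eq:W} that belong to the triangles in $\Omega$ and to the puncture inside $\Omega$, if there is one.

\begin{lema}\label{lem:local}
There is an expression $F(Z_1,\dots,Z_n)$, the same for $\tau$ and $\sigma$, such that
\[
W(\rho)=W_\Omega(\rho)+F\big(z_1(\rho),\dots,z_n(\rho)\big)\qquad\text{for }\rho\in\{\tau,\sigma\}.
\]
It is a linear combination of traces of products of the matrix variables $Z_k$, corners outside $\Omega$, and matrices $G_s$ with $s$ not inside $\Omega$.
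\end{lema}

\begin{proof}
The two triangulations have the same triangles outside $\Omega$. The only possible self-folded triangle in $\Omega$ is the one enclosed by $i'$. Hence $V(s)$ and $G_s$ agree for $\tau$ and $\sigma$ whenever $s$ is not inside $\Omega$, and a puncture not inside $\Omega$ is enclosed in both triangulations or in neither. In particular, the triangles outside $\Omega$ contribute the same terms to $W(\tau)$ and $W(\sigma)$.

Take a puncture that is neither enclosed nor inside $\Omega$. Cut a small circle around it at the points where the circle crosses sides of $\Omega$. Each piece lying in $\Omega$ goes around one vertex $m_k$, from $s_k$ to $s_{k+1}$, and contributes the factor $z_k(\rho)$ to the term of the puncture. The other factors, and the cyclic order of all factors, do not depend on the arcs inside $\Omega$.
\end{proof}

\begin{teo}[{\cite[Theorem 30]{LF1}}]\label{thm:flip}
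If $\tau$ and $\sigma=f_i(\tau)$ are ideal triangulations of $(\Sigma,M)$, then $\mu_i(Q(\tau),S(\tau))$ is right-equivalent to $(Q(\sigma),S(\sigma))$.
\end{teo}

\begin{proof}
The statement is symmetric in $\tau$ and $\sigma$ by Theorem \ref{thm:DWZ}(c), so we may assume (I) or (II). By \eqref{eq:unreduced}, it is enough to find a QP $(Q,S)$ with no $2$-cycle through $i$ such that
\[
(Q,S)\approx(\Qh(\tau),W(\tau))\qquad\text{and}\qquad\premu_i(Q,S)\approx(\Qh(\sigma),W(\sigma)).
\]

In both situations $V(i)=\{i\}$ in $\tau$. So a corner $b$ ending at $i$ is a row, a corner $c$ starting at $i$ is a column, and the entries of $cb$ are single paths of length two through $i$. Write $[cb]$ for the matrix of the corresponding new arrows, $b^*$ for the column of the reversed entries of $b$, and $c^*$ for the row of the reversed entries of $c$. Premutation replaces $cb$ by $[cb]$ and adds $\tr([cb]b^*c^*)$, for each such pair $b,c$.

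\begin{case}[The quadrilateral]
Number the sides so that $i$ joins $m_2$ and $m_4$. Name the corners of the triangles in $\Omega$ as follows:
\begin{align*}
\tau:&\qquad s_1\ar{a_1}s_2\ar{b_2}i\ar{c_1}s_1,& &s_3\ar{a_3}s_4\ar{b_4}i\ar{c_3}s_3,\\
\sigma:&\qquad s_2\ar{a_2}s_3\ar{b_3}i'\ar{c_2}s_2,& &s_4\ar{a_4}s_1\ar{b_1}i'\ar{c_4}s_4.
\end{align*}
By Lemma \ref{lem:local},
\begin{align*}
W(\tau)&=\tr(a_1c_1b_2)+\tr(a_3c_3b_4)+F(a_1,\ c_3b_2,\ a_3,\ c_1b_4),\\
W(\sigma)&=\tr(a_2c_2b_3)+\tr(a_4c_4b_1)+F(c_2b_1,\ a_2,\ c_4b_3,\ a_4).
\end{align*}
The arrows into $i$ come from $V(s_2)\cup V(s_4)$, and the arrows out of $i$ go to $V(s_1)\cup V(s_3)$. These sets are disjoint by \eqref{eq:distinct}, so we can take $(Q,S)=(\Qh(\tau),W(\tau))$. Its premutation has potential
\begin{align*}
&\tr\big((a_1+b_2^*c_1^*)[c_1b_2]\big)+\tr\big((a_3+b_4^*c_3^*)[c_3b_4]\big)\\
&\qquad+\tr\big([c_3b_2]b_2^*c_3^*\big)+\tr\big([c_1b_4]b_4^*c_1^*\big)+F\big(a_1,\ [c_3b_2],\ a_3,\ [c_1b_4]\big).
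\end{align*}
The first line pairs each entry of $a_1$ and $a_3$ with the opposite entry of $[c_1b_2]$ or $[c_3b_4]$, and the latter arrows do not occur in the second line. Lemma \ref{lem:cancel} deletes the entries of these four matrices and leaves the potential
\[
\tr\big([c_3b_2]b_2^*c_3^*\big)+\tr\big([c_1b_4]b_4^*c_1^*\big)+F\big(-b_2^*c_1^*,\ [c_3b_2],\ -b_4^*c_3^*,\ [c_1b_4]\big).
\]
Now substitute
\[
[c_3b_2]\mapsto a_2,\quad[c_1b_4]\mapsto a_4,\quad b_2^*\mapsto-c_2,\quad c_3^*\mapsto-b_3,\quad b_4^*\mapsto c_4,\quad c_1^*\mapsto b_1,
\]
and fix the corners outside $\Omega$. Up to signs, this is a bijection from the remaining arrows to the arrows of $\Qh(\sigma)$, and it takes the last potential to $W(\sigma)$.
\end{case}

\begin{case}[The punctured digon]
Number the sides so that $i$ ends at $m_1$ and $h$ ends at $m_2$. Name the corners of the regular triangles in $\Omega$ as follows:
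\begin{align*}
\tau:&\qquad s_1\ar{b_1}i\ar{\alpha}h\ar{c_1}s_1,\qquad s_2\ar{b_2}h\ar{\beta}i\ar{c_2}s_2,\\
\sigma:&\qquad s_1\ar{a}s_2\ar{b}i'\ar{c}s_1.
\end{align*}
The corners $\alpha$ and $\beta$ are single arrows, and they surround $p$. In $\sigma$ we have $V(i')=\{i',h\}$, so $b$ has two rows $b',b''$ and $c$ has two columns $c',c''$. Then $cb=c'b'+c''b''$ and $cGb=-x_pc''b''$. By Lemma \ref{lem:local},
\begin{align*}
W(\tau)&=x_p\beta\alpha+b_1c_1\alpha+\beta b_2c_2+F(c_2b_1,\ c_1b_2),\\
W(\sigma)&=\tr(ac'b')+\tr(ac''b'')+F(a,\ -x_pc''b'').
\end{align*}
The first two terms of $W(\tau)$ equal $x_p(\beta+x_p^{-1}b_1c_1)\alpha$, and $\alpha$ occurs nowhere else. By Lemma \ref{lem:cancel}, $(\Qh(\tau),W(\tau))\approx(Q,S)$, where $Q$ is $\Qh(\tau)$ without $\alpha$ and $\beta$, and
\[
S=-x_p^{-1}\tr(c_2b_1c_1b_2)+F(c_2b_1,\ c_1b_2).
\]
The only arrows of $Q$ at $i$ are the entries of $b_1$ and $c_2$. They form no $2$-cycle, by \eqref{eq:distinct}. The premutation of $(Q,S)$ has potential
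\[
\tr\big([c_2b_1]b_1^*c_2^*\big)-x_p^{-1}\tr\big([c_2b_1]c_1b_2\big)+F\big([c_2b_1],\ c_1b_2\big).
\]
Now substitute
\[
[c_2b_1]\mapsto a,\quad b_1^*\mapsto c',\quad c_2^*\mapsto b',\quad c_1\mapsto-x_pc'',\quad b_2\mapsto b'',
\]
and fix the corners outside $\Omega$. Up to non-zero scalars, this is a bijection onto the arrows of $\Qh(\sigma)$, and it takes the last potential to $W(\sigma)$.
\end{case}

These two cases prove the theorem.
\end{proof}

\begin{ex}
On the once-punctured torus, every flip is of type (I), with $s_1=s_3$, $s_2=s_4$ and all four vertices equal to the puncture $p$. Here $F=x_p\tr(Z_2Z_3Z_4Z_1)$, and Case 1 applies as written.
\end{ex}

\begin{obs}
We excluded the sphere with four punctures only in order to compare \eqref{eq:Shat} with \cite{LF1}. With \eqref{eq:Shat} as the definition, Theorem \ref{thm:flip} and its proof hold for that surface too.
\end{obs}

\section{Surfaces with boundary: rigidity and finite dimension}\label{sec:rigid}

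The second main result of \cite{LF1} is proved there by induction on the number of punctures. In matrix form it can be read off from a single triangulation.

\begin{teo}[{cf.\ \cite[Theorems 31 and 36]{LF1}}]\label{thm:rigid}
Suppose that $\Sigma$ has non-empty boundary. For every ideal triangulation $\tau$, the QP $(Q(\tau),S(\tau))$ is rigid, hence non-degenerate, and its Jacobian algebra is finite-dimensional.
\end{teo}

\begin{proof}
Since all ideal triangulations are connected by flips, Theorems \ref{thm:flip} and \ref{thm:DWZ}(d) allow us to choose $\tau$. Fix a marked point $m$ on the boundary. Join it to the punctures by arcs that meet only at $m$, surround each of these arcs by a loop based at $m$, and complete this collection to an ideal triangulation $\tau$.

All punctures are now enclosed, so every corner lies at a marked point of the boundary, and $W(\tau)=\sum_\triangle\tr(c^\triangle_3c^\triangle_2c^\triangle_1)$. This potential is reduced. Each arrow is an entry of exactly one corner. Therefore the Jacobian ideal $J=J(W(\tau))$ contains the entries of $c'c$ whenever $c$ and $c'$ are consecutive corners of one triangle.

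Consider a path $\beta\alpha$ of length two. Say that $\alpha$ is an entry of $c\colon r\to s$, that $\beta$ is an entry of $c'\colon s\to t$, and that the middle vertex is $j\in V(s)$. There are three possibilities.
\begin{itemize}
\item[(i)] The side $s$ is not an enclosing loop, and $c,c'$ lie in the same triangle. Then $\beta\alpha$ is an entry of $c'c$, so $\beta\alpha\in J$.
\item[(ii)] The side $s$ is an enclosing loop and $j=s$. Then $c,c'$ lie in the only regular triangle at $s$. One entry of $c'c$ is $\beta\alpha+\beta^\circ\alpha^\circ$, where $\beta^\circ\alpha^\circ$ is the parallel path through $s^\circ$. So $\beta\alpha\equiv-\beta^\circ\alpha^\circ$ modulo $J$.
\item[(iii)] The corners $c,c'$ lie in different triangles, or $j=s^\circ$. In either event, $c'$ is the corner that follows $c$ around a marked point.
\end{itemize}

By (ii), every path is congruent modulo $J$, up to sign, to a path of the same length that has no enclosing loop as an intermediate vertex. If this path is not in $J$, then (iii) holds at each of its intermediate vertices, so its corners follow one another around one marked point. That point is on the boundary, so no corner is repeated. Hence $J$ contains every path whose length exceeds the number of corners. As $J$ is closed, the Jacobian algebra is finite-dimensional.

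For a cycle, rotation lets us apply (ii) at the base vertex as well. So, modulo $J$ and cyclic equivalence, every cycle equals plus or minus a cycle that visits no enclosing loop. Possibility (iii) cannot hold at all vertices of this cycle, because its corners would then make a full turn around a boundary point. Thus (i) holds at some vertex, and a rotation of the cycle lies in $J$. This proves rigidity.
\end{proof}

\begin{obs}
Theorem 36 of \cite{LF1} also contains a statement about the ideal generated by the cyclic derivatives in the uncompleted path algebra. We have not addressed that statement, and it plays no part in Theorems 30 and 31 of \cite{LF1}.
\end{obs}

\end{document}
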